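\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title{Homogeneous Lagrangian submanifolds of hyperk\"ahler manifolds}
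\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational homogeneous Lagrangian submanifold of a hyperk\"ahler manifold of $K3^{[n]}$ type or of Kummer type is a product of flag varieties of type $A$. In Picard number one we obtain the complete list for each of the four known deformation types: only Grassmannians and the quadric threefold occur. The proof uses lattice theory to pass to a moduli space on a surface, where we find a parity obstruction on the square of a rational curve.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Lagrangian projective spaces have been central to the birational geometry of hyperk\"ahler manifolds since Mukai (\cite{Muk84}) showed how to flop them. Hassett and Tschinkel (\cite{HT10}) predicted the square of the class of a line in such a space. After work in low dimensions (\cite{HHT12}, \cite{HT13}, \cite{BJ11}), their prediction was addressed in all dimensions by Bakker (\cite{Bak17}) for $K3^{[n]}$ type and by Nanni (\cite{Nan23}) for Kummer type; the class of the projective space itself is studied in \cite{Obe22}. Much less is known about other rational homogeneous spaces. Grassmannians appear in Markman's stratified flops (\cite{Mar01}), and Lagrangian Grassmannians $\Gr(k,m)$ are discussed in \cite{HT10} and \cite{Bak17}. Namikawa (\cite{Nam06}) found further flops, of types $D$ and $E_6$, between cotangent bundles of homogeneous spaces (see also \cite{CF07}).

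This raises the question of which spaces $G/P$ are Lagrangian in a \emph{compact} hyperk\"ahler manifold. There is no local obstruction, since $G/P$ is Lagrangian in its cotangent bundle. Wall-crossing, the method of \cite{Bak17} and \cite{Nan23}, describes subvarieties that can be contracted. A Lagrangian Fano manifold need not be one of these, as is shown by a very general cubic fourfold inside its eightfold (\cite{LLSvS17}).

We answer the question in Picard number one, for all known deformation types and with no assumption of contractibility (Theorem~\ref{thm:list}). For $K3^{[n]}$ type the answer consists of all Grassmannians of dimension $n$. For Kummer type and for $OG10$ only projective space occurs, and for $OG6$ we find $\PP^3$ and the quadric threefold. In arbitrary Picard number we prove that, for $K3^{[n]}$ and Kummer type, every factor is a flag variety of type $A$ (Theorem~\ref{thm:typeA}).

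The argument has three steps. By embedding the second cohomology in a unimodular lattice, as in \cite{MW15}, we deform the pair to a moduli space of stable objects. We then restrict Markman's $\Ext^1$ bundle (\cite{Mar20}) to $C\times C$ for a rational curve $C\subset G/P$, and find line bundles $\cO(a,b)$ among its subquotients. Finally, the root system imposes relations on $a+b$ and $a-b$ which, outside type $A$, have no solution in integers. An obstruction in a similar spirit, for bundles on the square of an odd-dimensional quadric, was obtained by topological means in \cite{PSP08}.

\section{Preliminaries}
We work over $\C$. Hyperk\"ahler manifolds are compact, irreducible and of dimension $2n\geq4$, and Lagrangian means holomorphic Lagrangian. We write $Q^d$ for the smooth quadric of dimension $d$.

\subsection{Lattices and moduli spaces}
Let $S$ be a projective K3 or abelian surface and $v$ a primitive Mukai vector. Let $M$ be the moduli space of objects of class $v$ which are stable for a $v$-generic Bridgeland stability condition. It is smooth and projective of dimension $v^2+2$, and it carries Mukai's symplectic form $\sigma$. If $S$ is a K3 surface and $v^2=2n-2$, then $M$ is of $K3^{[n]}$ type. If $S$ is abelian and $v^2=2n+2$, then an Albanese fibre of $M$ is of Kummer type. We call these hyperk\"ahler manifolds \emph{modular}. Their second cohomology is identified with $v^\perp$ by the Mukai homomorphism (\cite{BM14}, \cite{Yos16}).

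Any manifold $X$ of one of these two types comes with a primitive embedding of $H^2(X,\Z)$ in $\Lambda=U^4\oplus E_8(-1)^2$, respectively $\Lambda=U^4$. This embedding is defined up to $O(\Lambda)$, is invariant under parallel transport, and is the inclusion of $v^\perp$ in the modular case (\cite{Mar11}, \cite[Thm.\ 4.9]{Wie18}). For Kummer type, the monodromy group consists of the orientation preserving isometries which act on the discriminant group by a sign $\chi$ and satisfy $\det\cdot\chi=1$ (\cite{Mar23}, \cite{Mon16}).

\begin{prop}\label{prop:modular}
Let $Z$ be a rational homogeneous space which is Lagrangian in a manifold $X$ of $K3^{[n]}$ or Kummer type. Then $Z$ is Lagrangian in a modular deformation of $X$.
\end{prop}
\begin{proof}
By \cite{Voi92}, $Z$ follows every small deformation of $X$ whose period stays in the kernel of $H^2(X,\C)\to H^2(Z,\C)$. Its isomorphism class does not change, because $H^1(Z,T_Z)=0$. The kernel is defined over $\Q$, so we may assume that the period plane is rational. Then $X$ is projective (\cite{Huy99}) and its transcendental lattice $T$ has rank two. The primitive embedding $T\subset\Lambda$ is unique by \cite[Thm.\ 1.14.4]{Nik79}, so $T^\perp$ contains $U^2$ as a direct summand. For $K3^{[n]}$ type, one copy of $U$ already implies that $X$ is modular (\cite[Prop.\ 2.3]{MW15}).

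For Kummer type we follow \cite[Prop.\ 2.4]{MW15}, which assumes that $n+1$ is a prime power. By \cite{Shi78}, $\Lambda$ is Hodge isometric to the Mukai lattice of an abelian surface. We obtain a modular manifold $X'$ and a Hodge isometry $\varphi\colon H^2(X,\Z)\to H^2(X',\Z)$ which extends to $\Lambda$. After a change of sign, $\varphi$ differs from a parallel transport operator by an orientation preserving isometry acting as $\pm1$ on the discriminant group. An isometry of $U^2$ moves any given vector into the first copy of $U$, so $\mathrm{NS}(X)$ contains $U$, and hence a class of square $-2$. The reflection in this class is an orientation preserving Hodge isometry with $\det\cdot\chi=-1$. Composing with it if necessary, we make $\varphi$ a parallel transport operator. The Torelli theorem (\cite[Thm.\ 1.3]{Mar11}) shows that $X$ is birational to $X'$, and every hyperk\"ahler birational model of $X'$ is modular by \cite[Cor.\ 3.33]{Yos16}.
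\end{proof}

\subsection{Homogeneous spaces}\label{ssec:hom}
A rational homogeneous space is a product of spaces $Y=G/P$ with $G$ simple and simply connected. Let $L$ be the Levi factor of $P$, and let $I$ be the set of \emph{marked} simple roots, namely those which are not roots of $L$. We use Bourbaki's numbering and coordinates, and we regard $C_2$ as $B_2$. The pairs
\begin{equation}\label{eq:excluded}
(B_r,\{\alpha_r\}),\qquad (C_r,\{\alpha_1\}),\qquad (G_2,\{\alpha_1\})
\end{equation}
give spaces which are homogeneous under a larger group, and we always exclude them. From now on $Y$ denotes such a space $G/P$ with $G$ of rank $r\geq2$.

The \emph{level} of a weight is the sum of its coefficients at the marked roots. We let $P$ contain the negative Borel subgroup. Then the weights of the tangent space at the base point $o$ form the set $\Phi_Y$ of roots of positive level, and the weights of $\mathfrak p$ have level at most $0$. We write $\theta$ for the highest root and $\theta_s$ for the highest short root. We use Bott's theorem in the following form.

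\begin{thm}[\cite{Bot57}]\label{thm:bott}
Let $F$ be a homogeneous bundle on $Y$. The multiplicity of the irreducible $G$-module $V_\lambda$ in $H^i(Y,F)$ is at most the number of irreducible $L$-constituents of $F_o$ of highest weight $w\cdot\lambda$, where $w$ has length $i$ and the dot denotes the shifted action.
\end{thm}

For $i=1$ only $w=s_\alpha$ with $\alpha$ marked can contribute. For $i=2$ only $w=s_\alpha s_{\alpha'}$ can, where $\alpha$ is marked and $\alpha'$ is marked or adjacent to $\alpha$. Recall also that a non-zero dominant weight has a positive coefficient at every simple root.

\begin{lem}\label{lem:vanish}
If $F$ is a homogeneous subbundle of $\Omega_Y^{\otimes m}$ with $m\geq2$, then $H^1(Y,F)=0$.
\end{lem}
\begin{proof}
Suppose that $s_\alpha\cdot\lambda$ is a weight of $F$. Then the coefficients of $\lambda$ away from $\alpha$ are not positive, so $\lambda=0$. But $s_\alpha\cdot0=-\alpha$ has level $-1$.
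\end{proof}

\subsection{The blown-up diagonal}
Let $\bB$ be the blow-up of $Y\times Y$ along the diagonal. Its exceptional divisor is the bundle of tangent lines $\pi\colon D\to Y$, with normal bundle $\cO(-1)$. We put
\[\cQ:=\pi^*T_Y/\cO(-1),\qquad F_j:=\pi_*\cQ^\vee(j)=\ker(\Omega_Y\otimes S^j\Omega_Y\to S^{j+1}\Omega_Y).\]
The bundle $\cQ^\vee$ is $1$-regular on the fibres of $\pi$. Hence $\cQ^\vee(j)$ has no higher direct images for $j\geq0$, and $\cQ^\vee\otimes\cQ^\vee(j)$ has none for $j\geq1$. Lemma~\ref{lem:vanish} now gives
\begin{equation}\label{eq:vanish}
H^1(D,\cQ^\vee(j))=H^1(D,\cQ^\vee\otimes\cQ^\vee(j))=H^1(D,\cO(j+1))=0\qquad(j\geq1).
\end{equation}
The sequence $0\to F_{j-1}\to F_j\otimes T_Y\to\pi_*\End(\cQ)(j)\to0$ splits, because it is associated with a sequence of representations of a general linear group. So $H^1(D,\End(\cQ)(j))$ is a direct summand of the $G$-module
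\[H_j:=H^1(Y,F_j\otimes T_Y).\]
For $j=1$ the two agree. At a tangent line $\C t$, a class $J$ in $H_1=H^1(Y,\Hom(\Lambda^2T_Y,T_Y))$ acts on $\cQ$ by $y\mapsto J(t\wedge y)$ modulo $t$.

A \emph{formal bundle} is a vector bundle on the completion of $\bB$ along $D$. The involution exchanging the two factors splits $\cO_{2D}$ as $\cO_D\oplus\cO_D(1)$. Thus a formal bundle $\cF$ differs on $2D$ from $\cF|_D\otimes\cO_{2D}$ by an element of $H^1(D,\End(\cF|_D)(1))$. We call this the \emph{first order class} of $\cF$.

\subsection{The Ext bundle}
The bundle $V$ below is due to Markman (\cite[Prop.\ 4.1]{Mar20}). We recall its construction, since we need it for complexes. Note that $Y$ has no holomorphic two-forms, so it is isotropic in any symplectic manifold.

\begin{prop}\label{prop:ext}
Let $Y\subset M$ be an embedding such that $T_Y^\perp/T_Y$ is trivial. Then there is a vector bundle $V$ on $\bB$ whose completion has a filtration $\cV_1\subset\cV_2\subset\widehat V$ by formal subbundles, with graded pieces restricting on $D$ to
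\[\cQ,\qquad \pi^*(T_Y^\perp/T_Y),\qquad \cQ^\vee.\]
\end{prop}
\begin{proof}
As $Y$ has trivial Brauer group, there is a universal family $E$ on $Y\times S$. Let $\cE$ be the relative $R\Hom$ complex on $Y\times Y$, with fibres $R\Hom(E_x,E_y)$. By stability and Serre duality, it is a vector bundle placed in degree one away from the diagonal. Near a point of the diagonal it has a minimal model
\[\cO\longrightarrow\cO^{\dim M}\longrightarrow\cO.\]
Both maps vanish on the diagonal. Their derivatives in a normal direction $t\in T_Y\subset T_M$ are $1\mapsto t$ and $\pm\sigma(t,-)$. After pulling back to $\bB$ and dividing by an equation of $D$, they become the inclusion of a subbundle and a surjection. Hence the first cohomology sheaf of the pull-back of $\cE$, taken modulo torsion, is a vector bundle $V$, and
\[V|_D=\cO(-1)^\perp/\cO(-1).\]
The subbundles $T_Y\subset T_Y^\perp$ filter $V|_D$ with the stated quotients. The obstructions to extending first $\cV_1$, and then $\cV_2/\cV_1$, from $jD$ to $(j+1)D$ vanish by \eqref{eq:vanish}.
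\end{proof}

\subsection{The square of a rational curve}
Let $C\subset Y$ be a smooth rational curve with normal bundle $N$. The surface $\Sigma=C\times C$ embeds in $\bB$ and meets $D$ transversally in its diagonal $\Delta\cong C$. On $\Delta$ we have $\cQ=N$ and $\cO(1)=\Omega_C$. Let $\widehat\Sigma$ be the completion along $\Delta$.

First order classes on $\widehat\Sigma$ are defined as above. The classes of $\cO(1,0)$ and $\cO(0,1)$ are opposite by symmetry. They are non-zero, since their difference is the Atiyah class of $\cO_C(1)$ up to sign. We can therefore identify $H^1(C,\Omega_C)$ with $\C$ in such a way that
\begin{equation}\label{eq:ab}
\cO(a,b)\text{ has degree }a+b\text{ on }\Delta\text{ and first order class }a-b.
\end{equation}

\begin{lem}\label{lem:alg}
Let $W$ and $W'$ be vector bundles on $\Sigma$.
\begin{enumerate}
\item If $\widehat W\cong\widehat{W'}$, then $W\cong W'$.
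\item Every filtration of $\widehat W$ by formal subbundles comes from a filtration of $W$ by saturated subsheaves. In particular, a graded piece of rank one comes from a sheaf $\mathcal I\otimes\cO(a,b)$, where $\mathcal I$ is the ideal of a finite scheme disjoint from $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\Delta$ is ample, any vector bundle twisted by $-k\Delta$ has $H^0=H^1=0$ for $k\gg0$. So formal homomorphisms are algebraic, which gives (1). The curve $\Delta$ is the preimage of a conic under the double cover $\Sigma\to\PP^2$. By \cite[Thms.\ 2.7 and 3.3]{HM68}, every formal rational function on $\widehat\Sigma$ is therefore rational on $\Sigma$. Applied to ratios of Pl\"ucker coordinates, this shows that a formal subbundle agrees generically with the completion of a saturated subsheaf. Both are saturated in $\widehat W$, so they are equal.
\end{proof}

\section{The parity obstruction I: First order classes}
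This section concerns $Y$ alone. We show that the modules $H_j$ are almost always trivial, and we find the linear relations that a class in $H_1$ satisfies on a suitable curve.

\subsection{The modules $H_j$}
\begin{prop}\label{prop:modules}
For $j\geq2$ the group $G$ acts trivially on $H_j$. The module $H_1$ is the sum of a trivial module and at most one copy of $V_{\theta_s}$. This copy can occur only in the following cases:
\[G=B_2,\ \alpha_1\in I;\qquad G=B_3,\ \alpha_2\in I\subset\{\alpha_1,\alpha_2\};\qquad G=G_2,\ I=\{\alpha_2\}.\]
\end{prop}
\begin{proof}
The weights of $F_j$ have the form $-\mu$, where $\mu$ is a sum of $j+1$ roots in $\Phi_Y$ which are not all equal. Such a $\mu$ has level at least $j+1$ and is not a multiple of a simple root.

Let $V_\lambda\subset H_j$ with $\lambda\neq0$. By Theorem~\ref{thm:bott} there is an equation
\begin{equation}\label{eq:one}
s_\alpha\cdot\lambda=\gamma-\mu,\qquad\gamma\in\Phi_Y.
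\end{equation}
So $\lambda$ lies in the root lattice, and at some simple root other than $\alpha$ its coefficient is smaller than that of $\theta$. This is impossible if $G$ is simply laced. Otherwise it forces $\lambda=\theta_s$, or $G=C_r$ and $\lambda=e_1+\dots+e_{2i}$.

Since $T_Y$ is associated with $\mathfrak g/\mathfrak p$ and $H^1(Y,F_j)=0$, the module $H_j$ embeds in $H^2(Y,F_j\otimes\mathfrak p)$. This gives a second equation, with possibly different $\alpha$ and $\mu$:
\begin{equation}\label{eq:two}
s_\alpha s_{\alpha'}\cdot\lambda=\delta-\mu,\qquad\delta\text{ a weight of }\mathfrak p.
\end{equation}
Let $r\geq3$. Away from $\alpha$ and $\alpha'$, the coefficients of $\delta$ are at least those of $\lambda$. Thus $\delta$ is a positive root of $L$ and $I\subset\{\alpha,\alpha'\}$. Since $\delta$ has connected support, the indices of $\alpha,\alpha'$ are $\{1,2\}$, $\{r-1,r\}$ or $\{1,r\}$. Comparing the coefficients of $\delta$ and $\lambda$ forces $\lambda=\theta_s$ and leaves the cases in the table, to which we have added those of $G_2$. Weights are written in the basis of simple roots.

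\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
No. & $G$ & $\theta_s$ & $(\alpha,\alpha')$ & $s_\alpha s_{\alpha'}\cdot\theta_s$\\\hline\hline
1 & $B_r$ & $(1,\dots,1)$ & $(\alpha_1,\alpha_2)$ & $(-2,0,1,\dots,1)$\\
2 & & & $(\alpha_2,\alpha_1)$ & $(-1,-2,1,\dots,1)$\\
3 & & & $(\alpha_{r-1},\alpha_r)$ & $(1,\dots,1,-1,0)$\\
4 & & & $(\alpha_r,\alpha_{r-1})$ & $(1,\dots,1,0,-2)$\\
5 & & & $(\alpha_1,\alpha_r)$ & $(-1,1,\dots,1,0)$\\\hline
6 & $C_r$ & $(1,2,\dots,2,1)$ & $(\alpha_1,\alpha_2)$ & $(-2,0,2,\dots,2,1)$\\
7 & & & $(\alpha_2,\alpha_1)$ & $(0,-1,2,\dots,2,1)$\\\hline
8 & $C_3$ & $(1,2,1)$ & $(\alpha_2,\alpha_3)$ & $(1,-2,0)$\\
9 & & & $(\alpha_3,\alpha_2)$ & $(1,0,-2)$\\\hline
10 & $F_4$ & $(1,2,3,2)$ & $(\alpha_4,\alpha_3)$ & $(1,2,2,-1)$\\\hline
11 & $G_2$ & $(2,1)$ & $(\alpha_1,\alpha_2)$ & $(-3,0)$\\
12 & & & $(\alpha_2,\alpha_1)$ & $(0,-2)$\\\hline
\end{tabular}
\end{center}

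The weights in rows 3, 5, 7 and 10 have level $-1$, whereas $\delta-\mu$ has level at most $-2$. In rows 4 and 6 both roots are marked, by \eqref{eq:excluded}. There $\mu$ does not involve $\alpha'$, so all its summands equal $\alpha$, which is not allowed. In row 8 we get $\mu=2\alpha_2$, and in row 9 with both roots marked we get $\mu=2\alpha_3$. Row 9 with $I=\{\alpha_3\}$ contradicts \eqref{eq:one}, whose left side has level $0$ and whose right side has negative level. In rows 11 and 12 with both roots marked, $\mu$ is again a multiple of a simple root.

We are left with $(G_2,\{\alpha_2\})$, and with $B_r$ for $r\geq2$ and $I\subset\{\alpha_1,\alpha_2\}$. In these cases we count the constituents of $F_j\otimes T_Y$ of highest weight $s_\alpha\cdot\theta_s$. Let $W$ be the vector representation of the orthogonal factor of $L$.

\begin{itemize}
\item For $G_2$, the tangent space consists of the $SL_2$-module $S^3$ in level one and a line in level two. We look for $S^4$ in level zero. It occurs once, in $\Lambda^2S^3$, for $j=1$.
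\item For $B_r$ and $I=\{\alpha_1\}$, we look for the traceless part of $S^2W$ in level $-1$. This requires $j=1$. It occurs in $\Lambda^2W\otimes W$ once if $r=2$, and not at all otherwise.
\item For $B_r$ and $I=\{\alpha_2\}$, we look for $\mathfrak{sl}_2\otimes W$ in level zero. Again $j=1$, and this level is $(\mathfrak{sl}_2\otimes\Lambda^2W)\oplus S^2W$. We find one copy if $r=3$, and none otherwise.
\item For $B_r$ and $I=\{\alpha_1,\alpha_2\}$, we record the $(e_1,e_2)$-coordinates. The tangent space consists of lines of weights $(1,-1)$ and $(1,1)$, and of copies of $W$ of weights $(0,1)$ and $(1,0)$. We look for a line of weight $(-1,2)$ or a copy of $W$ of weight $(1,-1)$. The part of weight $(1,-1)$ is $\Lambda^2W$, for $j=1$, and it contributes only if $r=3$. The part of weight $(-1,2)$ is one copy of $W$ for each of $j=1,2$, and it contributes only if $r=2$.
\end{itemize}
It remains to discard the last candidate with $r=j=2$. Let $\rho\colon Y\to Q^3$ be the projection. The weight in question belongs to the subquotient $\rho^*(S^2\Omega\otimes T)\otimes\Omega_\rho$ of $F_2\otimes T_Y$. The first cohomology of this bundle is $H^0(Q^3,S^2\Omega\otimes T)=0$.
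\end{proof}

\subsection{Relations along a root curve}
Let $\beta\in\Phi_Y$ be a long root, and let $C$ be the orbit of $o$ under the corresponding $SL_2$. The torus $(\ker\beta)^0$ fixes $C$ pointwise and decomposes the normal bundle $N$. We call a root $\gamma\in\Phi_Y\setminus\{\beta\}$ \emph{isolated} if $\gamma\pm\beta\notin\Phi_Y$. The summand $N_\gamma$ containing the root vector $e_\gamma$ is then a line bundle of degree $\pair{\gamma,\beta^\vee}$. Let $p_\gamma$ be the projection onto it.

A class $J\in H_1$ restricts on $\Delta$ to a class $J_C\in H^1(C,\End(N)\otimes\Omega_C)$. We set
\[c_J(\gamma):=\tr(p_\gamma J_C)\in\C.\]

\begin{prop}\label{prop:relations}
Suppose that $G$ is not of type $A$. Then $\beta$ can be chosen so that one of the following holds.
\begin{enumerate}
\item[(a)] There are isolated roots $\gamma_1,\gamma_0$ with $\deg N_{\gamma_i}=i$, such that $c_J(\gamma_1)=c_J(\gamma_0)$ for invariant $J$ and $c_J(\gamma_1)=-c_J(\gamma_0)$ for $J\in V_{\theta_s}\subset H_1$.
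\item[(b)] The group $G$ is simply laced, and there are isolated roots $\gamma_i$ and $\gamma_{ij}$, for distinct $i,j\in\{1,2,3\}$, with $\deg N_{\gamma_i}=1$ and $\deg N_{\gamma_{ij}}=0$, such that $2c_J(\gamma_{ij})=c_J(\gamma_i)+c_J(\gamma_j)$ for all $J$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Choice of the roots.} Pick $\alpha\in I$ such that $(G,\{\alpha\})$ is not in the list \eqref{eq:excluded}. Let $\rho\colon Y\to Y'$ be the projection to the space with only $\alpha$ marked, and let $L'$ be its Levi factor. If $G$ is not simply laced, the next table gives a long root $\beta\in\Phi_{Y'}$ and a root $\delta$ of $L'$ with $\pair{\beta,\delta^\vee}\geq2$. We put $\gamma_1=\beta-\delta$ and $\gamma_0=\beta-2\delta$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$G$ & $\alpha$ & $\beta$ & $\delta$\\\hline\hline
$B_r$ & $\alpha_k$, $k<r$ & $\alpha_k$ & $-e_{k+1}$\\\hline
$C_r$ & $\alpha_k$, $k>1$ & $2e_1$ & $e_1-e_2$\\\hline
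$F_4$ & $\alpha_1$ or $\alpha_2$ & $\alpha_1+\alpha_2$ & $-\alpha_3$\\\hline
$F_4$ & $\alpha_3$ & $\alpha_2+2\alpha_3$ & $-\alpha_4$\\\hline
$F_4$ & $\alpha_4$ & $\alpha_2+2\alpha_3+2\alpha_4$ & $-\alpha_1-\alpha_2-\alpha_3$\\\hline
$G_2$ & $\alpha_2$ & $\alpha_2$ & $-\alpha_1$\\\hline
\end{tabular}
\end{center}

In types $D$ and $E$ we take $\beta=\alpha$. If $\alpha$ is the trivalent node, let $-\delta_1,-\delta_2,-\delta_3$ be its neighbours. Otherwise, let $\nu$ be the sum of the simple roots on the path from $\alpha$ (excluded) to the trivalent node (included). Let $\eta_1,\eta_2$ be the two remaining neighbours of that node, and put $\delta_i=-\nu-\eta_i$. Then $s_{\eta_1}s_{\eta_2}$ fixes $\beta$ and exchanges $\delta_1$ and $\delta_2$. In both cases the $\delta_i$ are orthogonal roots of $L'$ with $\pair{\beta,\delta_i^\vee}=1$. We put $\gamma_i=\beta-\delta_i$ and $\gamma_{ij}=\beta-\delta_i-\delta_j$.

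Now move the whole configuration by the Weyl group of $L'$, so that $\beta$ becomes dominant for $L'$. The roots $\delta$ and $\delta_i$ are then positive. Since $\beta$ is long, it follows that all our roots $\gamma$ are isolated, both for $Y$ and for $Y'$, and that the degrees are as stated.

\emph{Reduction to $Y'$.} The sheaf $R^q\rho_*\Omega^p_\rho$ is zero for $p\neq q$ and trivial for $p=q$. If $F$ is a fibre of $\rho$, the natural filtration of $\Omega_Y^2$ therefore gives an exact sequence
\[H^1(Y',\Omega^2_{Y'}\otimes T_{Y'})\to H^1(Y,\Omega_Y^2\otimes\rho^*T_{Y'})\to H^{1,1}(F)\otimes H^0(Y',\End T_{Y'}).\]
The bundle $T_{Y'}$ is simple, because $Y'$ is K\"ahler--Einstein and is not a product. Hence $d\rho\circ J=\rho^*J'+\eta\wedge d\rho$ for some class $J'$ on $Y'$ and some $\eta\in H^{1,1}(Y)$. We may take $J'$ invariant if $J$ is. If $J\in V_{\theta_s}$, we may take $J'\in V_{\theta_s}$ and $\eta=0$. The map $\rho$ identifies $C$ and the $N_\gamma$ with their counterparts on $Y'$, and $\eta$ adds the same constant to all the numbers $c_J(\gamma)$. This does not affect the relations for invariant classes, so we may assume $Y=Y'$.

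\emph{Invariant classes.} Represent an invariant $J$ by a $(0,1)$-form which is invariant under a maximal compact subgroup. By means of an invariant Hermitian metric, its value at $o$ becomes an $L'$-equivariant map
\[\jmath\colon\Lambda^2T_oY\to T_oY\otimes T_oY.\]
The number $c_J(\gamma)$ is the integral of an $SU(2)$-invariant form on $C$. Up to a factor which does not depend on $\gamma$, it is thus the coefficient of $e_\beta\otimes e_\gamma$ in $\jmath(e_\beta\wedge e_\gamma)$. In particular it is unchanged by elements of the Weyl group of $L'$ fixing $\beta$.

Let $\mathfrak s$ be the copy of $\mathfrak{sl}_2$ given by $\delta$, or the copy of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ given by $\delta_i,\delta_j$. Denote its lowering operators by $f$, or by $f_i,f_j$. The vector $e=e_\beta$ is a highest weight vector for $\mathfrak s$. It generates an irreducible module $K$ which is a sum of root spaces, and by orthogonal projection $\jmath$ induces an $\mathfrak s$-equivariant map $\Lambda^2K\to K\otimes K$. As $K\otimes K$ is multiplicity free, this map is a scalar on each of the irreducible modules generated by $e\wedge fe$, $e\wedge f_ie$ and $e\wedge f_je$. The identities
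\[e\wedge f^2e=f(e\wedge fe),\qquad 2\,e\wedge f_if_je=f_j(e\wedge f_ie)+f_i(e\wedge f_je)\]
now give $c_J(\gamma_0)=c_J(\gamma_1)$ and $2c_J(\gamma_{ij})=c_J(\gamma_i)+c_J(\gamma_j)$.

In types $D$ and $E$ every $J$ is invariant. We obtain (b) if $\alpha$ is the trivalent node. Otherwise $c_J(\gamma_1)=c_J(\gamma_2)$, and we obtain (a) with $\gamma_0=\gamma_{12}$.

\emph{The module $V_{\theta_s}$.} By Proposition~\ref{prop:modules}, we need only consider the pairs $(B_2,\alpha_1)$, $(B_3,\alpha_2)$ and $(G_2,\alpha_2)$. Moving the configuration back, we have $\beta=\alpha$, $\gamma_1=\alpha+\varepsilon$ and $\gamma_0=\alpha+2\varepsilon$, where $\varepsilon$ is the short simple root.

For an endomorphism $p$ of $N$ which is invariant under the maximal torus, the linear form $\phi_p(J)=\tr(pJ_C)$ on $V_{\theta_s}$ has weight zero. A non-zero form of weight zero is fixed by the long root subgroups, and by none of the short ones. The root subgroups of $-\varepsilon$ and $-\theta_s$ fix $C$ pointwise. So $\phi_p=0$ as soon as $p$ commutes with the action of one of them on $N$. For $B_2$ we take $p=\mathrm{id}=p_{\gamma_1}+p_{\gamma_0}$, and we are done.

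In the other two cases, split $N$ equivariantly for the maximal torus into line bundles $N_\gamma$ of degree $0$ or $1$, indexed by their weights $\gamma\in\Phi_Y\setminus\{\alpha\}$ at $o$. An endomorphism of weight $-\kappa$ can have a component $N_\gamma\to N_{\gamma'}$ only if $\gamma-\gamma'$ is $\kappa$ or $\kappa-\alpha$. For $\kappa=\varepsilon$ no such component involves $N_\theta$, so $\phi_{p_\theta}=0$. The summand $N_\theta\oplus N_{\theta-\alpha}$ is the trivial bundle whose fibre is the standard representation of the $SL_2$ attached to $\alpha$. Hence $p_{\theta-\alpha}$ is conjugate to $p_\theta$ under this group, and $\phi_{p_{\theta-\alpha}}=0$ too. For $\kappa=\theta_s$ the only possible components go from $N_\theta\oplus N_{\theta-\alpha}$ to $N_{\gamma_1}$. So $\phi_p$ vanishes for $p=p_{\gamma_0}$ and for $p=p_{\gamma_1}+p_\theta+p_{\theta-\alpha}$. We conclude that $c_J(\gamma_1)=c_J(\gamma_0)=0$.
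\end{proof}

\section{The parity obstruction II: Classification in moduli spaces}
We now compare these relations with the integrality in \eqref{eq:ab}. Let $\beta$ and $C$ be as above. Fix a general one-parameter subgroup $\xi$ of $\ker\beta$, so that its weight summands in $N$ are those of $(\ker\beta)^0$.

\subsection{Integrality}
\begin{prop}\label{prop:integral}
Let $\cF$ be a formal bundle with $\cF|_D=\cQ$. Assume that its first order class $J$ is a sum of vectors of non-negative $\xi$-weight. Then $\cF|_{\widehat\Sigma}$ has a filtration by formal subbundles whose graded pieces restrict on $\Delta$ to the weight summands of $N$. If moreover $\cF$ is a subbundle of the completion of a vector bundle on $\bB$, then
\[c_J(\gamma)\in\deg N_\gamma+2\Z\qquad\text{for every isolated root }\gamma.\]
\end{prop}
\begin{proof}
Cover $D$ by $\xi$-stable affine open subsets of $\bB$ on which $\cQ$ has a basis of eigenvectors, and lift these bases to $\cF$. The group $\xi$ acts on transition matrices, both through their entries and through the weights of the bases. Modulo the ideal of $D$, the transition matrices of $\cF$ have weight zero.

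Suppose that they have no part of negative weight on $jD$. Their negative parts on $(j+1)D$ then form a \v{C}ech cocycle with values in $\End(\cQ)(j)$, whose class is a sum of vectors of negative weight. For $j=1$ this class is the negative part of $J$, which is zero. For $j\geq2$ it is zero by Proposition~\ref{prop:modules}. So we can remove the negative parts by a change of bases which is trivial on $jD$. In the limit, all transition matrices have non-negative weights. Since $\xi$ acts trivially on $\Sigma$, they are block triangular on $\widehat\Sigma$. This gives the filtration.

The graded piece belonging to an isolated root $\gamma$ is a formal line bundle of degree $\deg N_\gamma$ and first order class $c_J(\gamma)$. Under the last assumption, Lemma~\ref{lem:alg} shows that it is the completion of some $\cO(a,b)$. The claim follows from \eqref{eq:ab}.
\end{proof}

\subsection{The classification}
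\begin{thm}\label{thm:moduli}
Let $Y=G/P\subset M$ be an embedding such that $T_Y^\perp/T_Y$ is trivial. Then $G$ is of type $A$.
\end{thm}
\begin{proof}
Suppose not, and choose $\beta$ as in Proposition~\ref{prop:relations}. Let $\cV_1\subset\widehat V$ be given by Proposition~\ref{prop:ext}. Write its first order class as $J_0+J_1$, where $J_0$ is invariant and $J_1$ is zero or lies in $V_{\theta_s}$.

When $V_{\theta_s}$ occurs, it is an orthogonal representation of dimension $5$ or $7$, and $G$ acts transitively on its non-zero vectors of any given square. After translating $V$ by an element of $G$, we may therefore assume that $J_1$ is a weight vector of non-negative $\xi$-weight. Another translate of $V$ gives the class $J_0-J_1$. Proposition~\ref{prop:integral} applies to both.

In case (a), the number $c_{J_0+J_1}(\gamma_1)=c_{J_0-J_1}(\gamma_0)$ is both odd and even. In case (b), the three numbers $c_{J_0}(\gamma_i)$ are odd, and the sum of any two is divisible by $4$. Neither is possible.
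\end{proof}

\begin{thm}\label{thm:typeA}
Let $Z$ be a rational homogeneous Lagrangian submanifold of a hyperk\"ahler manifold $X$ of $K3^{[n]}$ type or of Kummer type. Then $Z$ is a product of flag varieties of type $A$. If $Z$ has Picard number one, it is a Grassmannian.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:modular} we may assume that $X\subset M$ is modular. Taking orthogonals in $T_M$, the quotient $T_Z^\perp/T_Z$ is the restriction of the normal bundle of $X$ in $M$, which is trivial. Let $Y=Y\times\{\mathrm{pt}\}$ be a factor of $Z$ other than $\PP^1$. On $Y$, the chain $T_Y\subset T_Z\subset T_Z^\perp\subset T_Y^\perp$ has trivial successive quotients. Since $H^1(Y,\cO_Y)=0$, the bundle $T_Y^\perp/T_Y$ is trivial, and Theorem~\ref{thm:moduli} applies.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{thm:moduli} also holds if $Y$ is a smooth fibre of the characteristic fibration of a coisotropic submanifold of $M$. Thus, apart from those of type $A$, no homogeneous spaces occur as such fibres.
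\end{rem}

\section{Manifolds of Kummer type}
For Kummer type, most Grassmannians are excluded as well. Let $S$ be abelian, let $X\subset M$ be modular, and let $Y=\Gr(k,m)\subset X$ be Lagrangian. Thus $n=k(m-k)$ and $v^2=2n+2$. Let $C\subset Y$ be a root curve, which is a line. Write $\ch(E|_{C\times S})=v+hu$, where $h$ is the class of a point on $C$, and put
\[\bar c:=-2\pair{u,v}/v^2,\qquad u_0:=u+\tfrac12\bar c\,v\in v^\perp.\]
Under the Mukai homomorphism, $\pm u_0$ is dual to the class of $C$. In particular $u_0\neq0$.

\subsection{Translations and twists}
Let $\sH=H^1(S,\cO_S)\oplus H^0(S,T_S)$. An element $x\in\sH$ defines natural morphisms $x_F\colon F\to F[1]$ for $F\in D^b(S)$, by cup product and by contraction with the Atiyah class. The Chern character is the trace of the exponential of the Atiyah class. Hence
\[\tr(y_Fx_F)=\omega_{\ch F}(x,y),\]
where $\omega_w$ is an alternating form on $\sH$ depending linearly on the algebraic Mukai vector $w$.

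The Pfaffian of $\omega_w$ is quadratic in $w$. It vanishes when $w$ is the class of a line bundle, since then $\Ext^1(F,F)$ has dimension two. These classes are Zariski dense in the projective quadric $w^2=0$. The Pfaffian does not vanish at $w=(1,0,1)$, where $\omega_w$ is a sum of non-zero forms on the two summands of $\sH$. Therefore
\begin{equation}\label{eq:pf}
\mathrm{Pf}(\omega_w)\text{ is a non-zero constant multiple of }w^2.
\end{equation}
As the Mukai pairing is non-degenerate, $w\mapsto\omega_w$ is injective.

The classes $x_E$ span a trivial subbundle of $T_M|_Y$, on which $\sigma$ is the non-degenerate form $\omega_v$. This subbundle is orthogonal to $T_Y$, because $Y$ has no one-forms. So $T_Y^\perp/T_Y=\sH\otimes\cO_Y$. Since $H^1(D,\cO(1))=H^1(Y,\Omega_Y)$ restricts isomorphically to $H^1(C,\Omega_C)$, the first order class of $\cV_2/\cV_1$ is an endomorphism $R$ of $\sH$.

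\begin{lem}\label{lem:diag}
The endomorphism $R$ is diagonalisable, and its eigenvalues are even integers.
\end{lem}
\begin{proof}
We have $H^1(D,\cO(j))=0$ for $j\geq2$. So a formal bundle which is trivial on $D$ is determined by its first order class, and every $R$-stable flag in $\sH$ extends to a filtration of $\cV_2/\cV_1$. By Lemma~\ref{lem:alg}, the graded pieces of a complete flag are given on $\widehat\Sigma$ by line bundles $\cO(a,-a)$. The eigenvalues are the numbers $2a$.

Suppose that $R$ has a stable plane on which it is a Jordan block. The corresponding formal bundle is isomorphic to all its translates under $G$. On $\widehat\Sigma$ it is the completion of a vector bundle $W$, namely the double dual of a subquotient of $V|_\Sigma$. By Lemma~\ref{lem:alg}, $W$ is isomorphic to its translates under the diagonal action of $SL_2$, and after a twist it fits in a sequence
\[0\to\cO_\Sigma\to W\to\mathcal I_\Gamma\to0\]
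with $\Gamma$ finite. If $\Gamma$ were not empty, it would be the zero scheme of the unique section of $W$ up to scalars. It would then be $SL_2$-invariant, but $SL_2$ has no finite orbits on $\Sigma$. So $\Gamma$ is empty and $W$ is trivial, which contradicts the choice of the plane.
\end{proof}

\begin{lem}\label{lem:eigen}
The eigenvalues of $R$ are $\bar c+s$ and $\bar c-s$, each with multiplicity two, where $s$ is a positive integer and $v^2s^2=-4u_0^2$.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the first cohomology sheaf of $\cE|_\Sigma$. On $\Delta$, the natural morphisms $\cE|_\Sigma[1]\leftarrow\mathcal H\to V|_\Sigma$ induce the maps $T_M\leftarrow T_C^\perp\to T_C^\perp/T_C$. An element $x\in\sH$ is a section of $T_C^\perp$, and the obstruction to extending it to $2\Delta$ lies in $H^1(C,T_C^\perp\otimes\Omega_C)$. We pair this obstruction with $y\in\sH$ by means of $\sigma$, and compute the result in two ways.

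In $V$ we get $\omega_v(Rx,y)$, because $y$ is orthogonal to $T_Y$. In $\cE$, the obstruction to extending the identity of $E$ is the component $\mathrm{at}_C$ of the Atiyah class along $C$. By naturality the obstruction for $x_E$ is $\mathrm{at}_C\circ x_E$, so up to sign we get $\tr(\mathrm{at}_C\,y_Ex_E)$. Now $hu$ is the part of $\ch(E)$ which is linear in $\mathrm{at}_C$. It follows that $\omega_v(Rx,y)$ is a universal multiple of $\omega_u(x,y)$. Twisting $E$ by $\cO_Y(1)$ replaces $u$ by $u+v$ and $R$ by $R-2$, and this fixes the constant:
\[\omega_v(Rx,y)=-2\,\omega_u(x,y).\]
By \eqref{eq:pf}, the characteristic polynomial of $R$ is the square of
\[(tv+2u)^2/v^2=(t-\bar c)^2+4u_0^2/v^2.\]
So the eigenvalues have the stated form, and $s$ is an integer by Lemma~\ref{lem:diag}. If $s=0$, that lemma shows that $R$ is the scalar $\bar c$. Then $\omega_{u_0}=0$, contradicting $u_0\neq0$.
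\end{proof}

\subsection{Grassmannians}
\begin{thm}\label{thm:kummer}
A rational homogeneous Lagrangian submanifold of Picard number one in a manifold of Kummer type is a projective space.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:typeA} and Proposition~\ref{prop:modular} we are in the situation above. The weight summands of $N$ are line bundles; $m-2$ of them have degree one, and the rest have degree zero. Since $G$ acts trivially on $H_1$, Proposition~\ref{prop:integral} filters both $\cV_1$ and the dual of $\widehat V/\cV_2$ by line bundles on $\widehat\Sigma$. A complete $R$-stable flag does the same for $\cV_2/\cV_1$.

By Lemma~\ref{lem:alg}, $V|_\Sigma$ thus has a filtration with $v^2$ graded pieces $\mathcal I_i\otimes\cO(a_i,b_i)$. Put $d_i=a_i+b_i$ and $t_i=a_i-b_i$. Then $\sum d_i^2=2(m-2)$, and four of the $t_i$ are the eigenvalues of $R$.

The torsion of $\mathcal H$ is $T_C$, and the second cohomology sheaf of $\cE|_\Sigma$ is $\cO_\Delta$. Riemann--Roch gives
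\begin{align*}
\ch(V|_\Sigma)&=\pair{v-h_1u,v+h_2u}-2h_1h_2\\
&=v^2+\pair{u,v}(h_2-h_1)-(u^2+2)h_1h_2,
\end{align*}
where $h_1,h_2$ are the two rulings. In particular the mean of the $t_i$ is $\bar c$. The ideals $\mathcal I_i$ can only lower $\ch_2$, so
\[-4u^2-8\leq\sum(d_i^2-t_i^2)=2(m-2)-v^2\bar c^2-\sum(t_i-\bar c)^2.\]
By Lemma~\ref{lem:eigen} we have $-4u^2=v^2s^2-v^2\bar c^2$, and the last sum is at least $4s^2$. Hence
\[(n+3)s^2\leq m+2.\]
As $s\geq1$, we get $k(m-k)\leq m-1$. This means that $k=1$ or $k=m-1$.
\end{proof}

\begin{rem}
For $Y=\PP^n$ the last inequality forces $s=1$, so that $u_0^2=-(n+1)/2$. This is the value predicted by Hassett and Tschinkel and obtained in \cite{Nan23}.
\end{rem}

\section{Examples}\label{sec:ex}
The following constructions are standard. We include them because they show that our lists are sharp.

\begin{ex}[Grassmannians; compare \cite{Mar01} and \cite{Bak17}]
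Let $0<k<m$ and $m\geq3$. Choose a K3 surface whose N\'eron--Severi lattice has a basis $C_1,C_2$ with $C_i^2=-2$ and $C_1\cdot C_2=m$. No root is orthogonal to $H_0=C_1+C_2$, so we may assume that $H_0$ is ample. All degrees are multiples of $m-2=H_0\cdot C_i$, and hence the $C_i$ are smooth rational curves. A $k$-dimensional subspace $W$ of $\Ext^1(\cO_{C_1},\cO_{C_2})\cong\C^m$ defines an extension
\[0\to\cO_{C_2}\to E_W\to W\otimes\cO_{C_1}\to0.\]
The sheaf $E_W$ is $H_0$-semistable and satisfies $\Hom(\cO_{C_1},E_W)=0$. So a proper non-zero subsheaf of the same slope has one stable factor $\cO_{C_2}$ and fewer than $k$ factors $\cO_{C_1}$. It follows that all the $E_W$ are stable for a generic polarisation $H$ close to $H_0$ with $H\cdot C_2>H\cdot C_1$. Their Mukai vector is primitive, of square $2k(m-k)-2$. The subsheaf $\cO_{C_2}$, and with it $W$, can be recovered from $E_W$, also in families. Thus $\Gr(k,m)$ is Lagrangian in a manifold of $K3^{[n]}$ type with $n=k(m-k)$.
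\end{ex}

\begin{ex}[Projective spaces in Kummer type]
Let $S$ be an abelian surface containing an elliptic curve through the origin. The effective divisors of degree $n+1$ on this curve with sum zero form a copy of $\PP^n$ in the generalised Kummer manifold of dimension $2n$.
\end{ex}

\begin{ex}[O'Grady's manifolds]\label{ex:og}
Let $S$ be a K3 or abelian surface with $\mathrm{NS}(S)=\Z H$ and $H^2=2$. The moduli space of semistable sheaves of class $(0,2H,-4)$ has a symplectic resolution (\cite{LS06}). In the K3 case this is of type $OG10$, and in the abelian case its Albanese fibre is of type $OG6$ (\cite{PR13}). The structure sheaves of the curves in $|2H|$ are stable, since their proper pure quotients have class $H$ and Euler characteristic $-1$. They give a Lagrangian $\PP^5$, respectively $\PP^3$. The fibre of the resolution over a point $F\oplus F$ is the variety of Lagrangian planes in $\Ext^1(F,F)\cong\C^4$. This is $Q^3$, and it is Lagrangian in the sixfold.
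\end{ex}

\section{The remaining deformation types}
The homogeneous spaces of Picard number one and dimension three are $\PP^3$ and $Q^3$, and we have just met both in type $OG6$. In dimension five they are $\PP^5$, $Q^5$ and the space $(G_2,\{\alpha_2\})$. Here Chern classes are enough to decide.

\begin{prop}\label{prop:og10}
A rational homogeneous Lagrangian submanifold $Z$ of Picard number one in a manifold $X$ of type $OG10$ is isomorphic to $\PP^5$.
\end{prop}
\begin{proof}
The Chern classes of $X$ lie in the subalgebra generated by $H^2(X,\Q)$, by \cite[Prop.\ 4.2]{BS22}. Being monodromy invariant, they are multiples of powers of the dual Beauville--Bogomolov form. So $c_4(X)=\kappa\,c_2(X)^2$, with $\kappa$ constant on the deformation class. On $Z$ we have $c(X)|_Z=c(T_Z)c(\Omega_Z)$. For $\PP^5$ this is $(1-h^2)^6$, and Example~\ref{ex:og} yields $\kappa=5/12$.

For $Q^5$ we find $(1-h^2)^7/(1-4h^2)=1-3h^2+9h^4$. For the $G_2$-variety we compute in $H^*(G/B,\Q)$, where the product of the classes $1-\gamma^2$ over all positive roots equals $1$. We find $1+\alpha_1^2+\alpha_1^4$. The class $\alpha_1^2$ is non-zero, because the only quadratic relation is the Killing form. Its square is non-zero too, because $H^*(Z,\Q)=\Q[h]/h^6$. Both cases would force $\kappa=1$.
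\end{proof}

Theorems~\ref{thm:typeA} and~\ref{thm:kummer}, Proposition~\ref{prop:og10} and the examples of Section~\ref{sec:ex} together give the classification.

\begin{thm}\label{thm:list}
For each known deformation type of hyperk\"ahler manifolds of dimension $2n\geq4$, the rational homogeneous spaces of Picard number one which are Lagrangian in some manifold of that type are exactly the following.
\begin{center}
\begin{tabular}{|c|c|}\hline
Deformation type & Lagrangian submanifolds\\\hline\hline
$K3^{[n]}$ & $\Gr(k,m)$ with $k(m-k)=n$\\\hline
Kummer & $\PP^n$\\\hline
$OG6$ & $\PP^3$, $Q^3$\\\hline
$OG10$ & $\PP^5$\\\hline
\end{tabular}
\end{center}
\end{thm}

The quadric in the third row shows that Theorem~\ref{thm:typeA} does not extend to all hyperk\"ahler manifolds. In higher Picard number that theorem is only a necessary condition, and we have not determined which products of flag varieties occur.

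\begin{thebibliography}{LLSvS17}
\bibitem[Bak17]{Bak17} B.~Bakker, \emph{A classification of Lagrangian planes in holomorphic symplectic varieties}, J. Inst. Math. Jussieu 16 (2017).
\bibitem[BJ11]{BJ11} B.~Bakker and A.~Jorza, \emph{Lagrangian 4-planes in holomorphic symplectic varieties of $K3^{[4]}$ type}, arXiv:1111.0047.
\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem[BS22]{BS22} T.~Beckmann and J.~Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.
\bibitem[Bot57]{Bot57} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem[CF07]{CF07} P.-E.~Chaput and B.~Fu, \emph{On stratified Mukai flops}, Math. Res. Lett. 14 (2007).
\bibitem[HHT12]{HHT12} D.~Harvey, B.~Hassett and Y.~Tschinkel, \emph{Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces}, Comm. Pure Appl. Math. 65 (2012).
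\bibitem[HT10]{HT10} B.~Hassett and Y.~Tschinkel, \emph{Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. 14 (2010).
\bibitem[HT13]{HT13} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).
\bibitem[HM68]{HM68} H.~Hironaka and H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968).
\bibitem[Huy99]{Huy99} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).
\bibitem[LLSvS17]{LLSvS17} C.~Lehn, M.~Lehn, C.~Sorger and D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017).
\bibitem[LS06]{LS06} M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).
\bibitem[Mar01]{Mar01} E.~Markman, \emph{Brill--Noether duality for moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 10 (2001).
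\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.
\bibitem[Mar20]{Mar20} E.~Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).
\bibitem[Mar23]{Mar23} E.~Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Mon16]{Mon16} G.~Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. 3 (2016).
\bibitem[MW15]{MW15} G.~Mongardi and M.~Wandel, \emph{Induced automorphisms on irreducible symplectic manifolds}, J. Lond. Math. Soc. 92 (2015).
\bibitem[Muk84]{Muk84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem[Nam06]{Nam06} Y.~Namikawa, \emph{Birational geometry of symplectic resolutions of nilpotent orbits}, Adv. Stud. Pure Math. 45 (2006).
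\bibitem[Nan23]{Nan23} G.~Nanni, \emph{Classification of Lagrangian planes in generalised Kummer manifolds}, arXiv:2310.15639.
\bibitem[Nik79]{Nik79} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
\bibitem[Obe22]{Obe22} G.~Oberdieck, \emph{Lagrangian planes in hyperk\"ahler varieties of $K3^{[n]}$-type}, arXiv:2206.10288.
\bibitem[PR13]{PR13} A.~Perego and A.~Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).
\bibitem[PSP08]{PSP08} P.~Pragacz, V.~Srinivas and V.~Pati, \emph{Diagonal subschemes and vector bundles}, Pure Appl. Math. Q. 4 (2008).
\bibitem[Shi78]{Shi78} T.~Shioda, \emph{The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo 25 (1978).
\bibitem[Voi92]{Voi92} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, Cambridge Univ. Press, 1992.
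\bibitem[Wie18]{Wie18} B.~Wieneck, \emph{Monodromy invariants and polarization types of generalized Kummer fibrations}, Math. Z. 290 (2018).
\bibitem[Yos16]{Yos16} K.~Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).
\end{thebibliography}

\end{document}
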